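# The minimal factor of a looped co-H-space: primitives, growth, and the decomposition of Lie modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grbić, Theriault and Wu split the loop space of a simply connected co-H-space as $\bar A^{\min}(Y)\times\Omega\bigvee_n\bar Q_n(Y)$. The homology of the factors is specified only through a minimality property. We identify it. The primitives of $A^{\min}$ are given by one indecomposable module in each tensor length $p^r$: the Green correspondent of the tensor product of the Steinberg and affine Steinberg modules. We prove an analogous indecomposability theorem for every indecomposable natural factor. For finite $Y$ of homological rank at least two, we show that the homology of $\bar A^{\min}(Y)$ grows at a strictly smaller exponential rate than that of $\Omega Y$. We also determine all vertices and sources of the Lie modules $\mathrm{Lie}(n)$, and prove two conjectures of Bryant, Lim and Tan with exponential error terms.

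## 1. Introduction

Let $p$ be a prime and $k=\mathbb F_p$. Homology has coefficients in $k$. For a finite-dimensional $kS_n$-module $W$ and a graded vector space $V$, put
$$W(V)=(W\otimes V^{\otimes n})_{S_n},\qquad W[V]=(W\otimes V^{\otimes n})^{S_n},$$
with Koszul signs. The norm map identifies these when $W$ is projective.

Let $T(V)$ be the tensor Hopf algebra with $V$ primitive. Let $\mathrm{Lie}(n)$ be the multilinear part of the free Lie algebra on $n$ letters, and $\mathrm{Lie}^{\max}(n)$ a maximal projective summand of it.

The letter $Y$ denotes a simply connected $p$-local co-H-space of finite type. For $V=\Sigma^{-1}\widetilde H_*(Y)$, the augmentation ideal filtration gives $E^0H_*(\Omega Y)=T(V)$.

### 1.1 Previous results

We use the following three theorems.

**Selick–Wu [SW].** There is a natural coalgebra isomorphism
$$T(V)\cong A^{\min}(V)\otimes B^{\max}(V),\qquad B^{\max}(V)\cong T\Big(\bigoplus_{n\ge2}Q_n(V)\Big).\tag{1}$$
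Here $A^{\min}(V)$ is the smallest natural coalgebra retract containing $V$, and each $Q_n$ is a projective $kS_n$-module.

**Selick–Theriault–Wu [STW].** Every natural coalgebra decomposition $T(V)\cong A(V)\otimes B(V)$ is induced on $E^0H_*$ by a natural homotopy decomposition $\Omega Y\simeq\bar A(Y)\times\bar B(Y)$ respecting the filtration.

**Grbić–Theriault–Wu [GTW, Theorems 1.1 and 2.3].** For odd $p$ there is a homotopy fibration
$$\bar A^{\min}(Y)\longrightarrow\bigvee_{n\ge2}\bar Q_n(Y)\longrightarrow Y\tag{2}$$
with $\widetilde H_*\bar Q_n(Y)\cong\Sigma Q_n(V)$ and $\bar B^{\max}(Y)\simeq\Omega\bigvee_n\bar Q_n(Y)$. In particular $\Omega Y\simeq\bar A^{\min}(Y)\times\Omega\bigvee_n\bar Q_n(Y)$.

These theorems leave open what $A^{\min}$ and $Q_n$ are. Selick and Wu proved that the primitives of $A^{\min}$ occur only in $p$-power lengths. They also decomposed $T$ further [SW, Theorem 6.5], and showed that determining $A^{\min}$ is equivalent to an open problem about $\mathrm{Lie}(n)$. Wu [Wu] computed $A^{\min}(V)$ when $V$ has dimension $p-1$ and lies in odd degrees.

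The best results I know on $\mathrm{Lie}(n)$ are these.

- For $p\nmid m$, Erdmann and Schocker [ES] parametrized the non-projective summands of $\mathrm{Lie}(pm)$. Lim and Tan [LT] showed that this module is endo-$p$-permutation.
- Bryant, Danz, Erdmann and Müller [BDEM] reduced the problem of vertices and sources to $p$-power $n$. They solved it for $(n,p)=(8,2)$ and $(9,3)$.
- Cohen, Hemmer and Nakano [CHN] computed the complexity of $\mathrm{Lie}(n)$.
- Bryant, Lim and Tan [BLT] proved that $\dim\mathrm{Lie}^{\max}(n)/(n-1)!\to1$ along integers that are not powers of $p$, and proved an analogue for Lie powers. They conjectured that the restriction can be removed in both statements. The excluded integers are exactly those relevant to $A^{\min}$.

### 1.2 New results

Let $E=\mathbb F_p^r$, with $r\ge1$, act on itself by translation. Its normalizer in $S_{p^r}$ is $AGL_r=E\rtimes GL_r(\mathbb F_p)$. Consider the $kAGL_r$-modules
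$$\mathrm{St}_r=\widetilde H_{r-2}(\text{proper nonzero linear subspaces of }E),$$
$$D_r=\widetilde H_{r-1}(\text{proper nonempty affine subspaces of }E).$$
These posets have no other reduced homology, and $\dim D_r=\prod_{i=1}^r(p^i-1)$ [Lu]. The Steinberg module $\mathrm{St}_r$ is absolutely simple, self-dual and projective over $GL_r(\mathbb F_p)$.

We show below that $\mathrm{St}_r\otimes D_r$ is indecomposable with vertex $E$. Define $M_r$ to be its Green correspondent:
$$M_r=\text{the unique indecomposable summand with vertex }E\text{ of }\ \mathrm{Ind}_{AGL_r}^{S_{p^r}}(\mathrm{St}_r\otimes D_r).$$
Put $M_0=D_0=k$. For example, $M_1$ is the Specht module $S^{(p-1,1)}$.

Let $\mathcal P_m$ be the list, with multiplicities, of the indecomposable summands of $\mathrm{Lie}^{\max}(m)$. Thus $\mathcal P_1=\{k\}$.

Our main theorem sharpens [GTW, Theorem 1.1].

**Theorem A.** *Let $p$ be odd and $V=\Sigma^{-1}\widetilde H_*(Y)$. The fibration (2) has the following properties.*

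1. *The primitives of $E^0H_*\bar A^{\min}(Y)=A^{\min}(V)$ are naturally isomorphic to $\bigoplus_{r\ge0}M_r[V]$.*

2. *We have $A^{\min}(V)=\bigoplus_nA^{\min}_n(V)$, where $A_n^{\min}$ is the unique projective $kS_n$-module with the same composition factors as*
$$\bigoplus_{\sum_rc_rp^r=n}\mathrm{Ind}_{\prod_rS_{p^r}\wr S_{c_r}}^{S_n}\Big(\boxtimes_r\,M_r^{\otimes c_r}\Big).$$
*The module $Q_n$ is determined by $Q_n\oplus A_n^{\min}\cong\mathrm{Ind}_{S_{n-1}}^{S_n}A_{n-1}^{\min}$.*

3. *If $2\le\dim V<\infty$, the Poincaré series of $\bar A^{\min}(Y)$ and of $\bigvee_n\bar Q_n(Y)$ have strictly larger radius of convergence than that of $\Omega Y$.*

4. *There is a natural weak equivalence*
$$\Omega\bigvee_{n\ge2}\bar Q_n(Y)\simeq\prod_{m\ge2}\ \prod_{P\in\mathcal P_m}\bar A^P(Y).$$
*Each coalgebra functor $A^P$ is indecomposable. Its primitives are $\bigoplus_{r\ge0}M_r(P)[V]$, where $M_r(P)$ is an indecomposable $kS_{mp^r}$-module.*

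The oddness of $p$ is inherited from (2). All our algebraic arguments hold for every prime, as do the next two theorems.

**Theorem B.** *For every $n$,*
$$\mathrm{Lie}(n)\cong\bigoplus_{n=mp^r}\ \bigoplus_{P\in\mathcal P_m}M_r(P),$$
*where $m$ is allowed to be divisible by $p$. The module $M_r(P)$ is indecomposable. Its vertex is elementary abelian of rank $r$ and acts freely on $\{1,\dots,n\}$, and its source is $D_r$.*

*We have $M_0(P)=P$, and $M_r(P)\cong M_r(P')$ if and only if $P\cong P'$. For $m=1$ we have $M_r(k)\cong M_r$. Finally, $\mathrm{End}_k\mathrm{Lie}(n)$ is a $p$-permutation module.*

**Theorem C.** *There is $c<1$, depending on $p$, such that*
$$\frac{\dim\mathrm{Lie}^{\max}(n)}{(n-1)!}=1-O(c^n)$$
*as $n\to\infty$ through all integers.*

*Let $V$ be an ungraded vector space of finite dimension $d\ge2$ over a field of characteristic $p$. The Lie power $L^n(V)$ contains a natural direct summand of $V^{\otimes n}$ of dimension $(1-O(c^n))\dim L^n(V)$, where now $c<1$ depends on $p$ and $d$.*

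Theorem C proves both conjectures of [BLT]. The description of $M_r$ is structural: I do not obtain a closed formula for its dimension, or for the multiplicities in $\mathcal P_m$.

The central argument compares two counts. Fixed points of the partition complex give the exact number of indecomposable summands of $\mathrm{Lie}(n)$ in terms of the lists $\mathcal P_m$ (§§2–3). The coalgebra factors of $T$ split $\mathrm{Lie}(n)$ into at least that many nonzero pieces (§4). Each piece must therefore be indecomposable.

## 2. Counting summands by fixed points

For background see [Be, Th]. A $kG$-module is a *$p$-permutation module* if its restriction to a Sylow $p$-subgroup is a permutation module. For a $p$-subgroup $R\le G$, the Brauer quotient is
$$\mathrm{Br}_RW=W^R\Big/\sum_{R'<R}\mathrm{Tr}_{R'}^RW^{R'}.$$
On $p$-permutation modules it commutes with duals and tensor products, and $\mathrm{Br}_Rk[X]=k[X^R]$.

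The first lemma is due to Bouc [Bo]. The second uses Rickard's idea of an endosplit $p$-permutation resolution [Ri]. We include proofs.

**Lemma 2.1.** *Let $K$ be a bounded complex of finite-dimensional $p$-permutation $kG$-modules. Suppose there is an integer $d$ such that every $\mathrm{Br}_RK$ has homology only in degree $d$. Then $K$ is the direct sum of $H_d(K)$ and a contractible complex. In particular $H_d(K)$ is a $p$-permutation module, and*
$$\mathrm{Br}_RH_d(K)\cong H_d(\mathrm{Br}_RK).\tag{3}$$

*Proof.* We first show that a map $f$ of $p$-permutation modules that is injective on all Brauer quotients is split injective. Splitting can be tested on a Sylow subgroup $S$. Decompose the source and target into transitive permutation $kS$-modules, and choose a summand $k[S/R]$ of the source.

Its Brauer quotient at $R$ is the regular module of $N_S(R)/R$, whose socle is spanned by the norm element. For some component $g:k[S/R]\to k[S/R']$ of $f$, the map $\mathrm{Br}_Rg$ is nonzero on this element, and hence injective. So $N_S(R)/R$ has a free orbit on $(S/R')^R$. After conjugating $R'$, this says that $R\le R'$ and $N_{R'}(R)=R$. Hence $R'=R$.

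Now $g$ is a non-nilpotent endomorphism of an indecomposable module, so it is invertible. Split it off and use induction on dimension. The analogous statement for surjections follows by duality.

If the top term of $K$ lies above degree $d$, the differential leaving it is therefore split injective, and we can remove a contractible summand. The dual argument applies below degree $d$. Repeating this proves the lemma. ∎

The isomorphism (3) is induced by the canonical maps $H_d(K)^R\xleftarrow{\cong}H_d(K^R)\to H_d(\mathrm{Br}_RK)$. It therefore respects products, and the action of any larger group that acts on $K$ and normalizes $R$.

**Lemma 2.2.** *Let $X$ be a finite $G$-poset. Suppose that for every $p$-subgroup $R$, the homology $H_R=\widetilde H_*(X^R)$ is zero or concentrated in one degree. Put $H=\widetilde H_*(X)$.*

*Then $\mathrm{End}_kH$ is a $p$-permutation module, and $\mathrm{Br}_R\mathrm{End}_kH\cong\mathrm{End}_kH_R$ as algebras. Counted with multiplicity, the indecomposable summands of $H$ with vertex $R$ correspond bijectively to the indecomposable projective summands of the $k[N_G(R)/R]$-module $H_R$. Isomorphic summands of $H$ have isomorphic images.*

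*Proof.* Let $C$ be the augmented chain complex of $X$. It consists of permutation modules, and $\mathrm{Br}_RC$ is the augmented chain complex of $X^R$. By the Künneth theorem, Lemma 2.1 applies to $\mathrm{Hom}_k(C,C)$ with $d=0$. This proves the assertions about $\mathcal E=\mathrm{End}_kH$.

Put $\bar N=N_G(R)/R$. We obtain an algebra map $\mathcal E^G\to\mathrm{End}_{k\bar N}H_R$, written $e\mapsto\bar e$. By the Mackey formula, it maps the ideal $J=\mathrm{Tr}_R^G\mathcal E^R$ onto the ideal $I=\mathrm{Tr}_1^{\bar N}\mathrm{End}_kH_R$. For a primitive idempotent $e\in\mathcal E^G$, the module $eH$ has vertex $R$ exactly when $e\in J$ and $\bar e\ne0$ [Th, §18].

In that case $\bar e\in I$, so $\bar eH_R$ is projective by Higman's criterion. Its endomorphism ring $\bar eI\bar e$ is a quotient of the local ring $e\mathcal E^Ge$, so it is indecomposable.

Conversely, suppose that $\bar eH_R$ has a nonzero projective summand. The projection onto it lies in $\bar eI\bar e$, and lifts to a non-nilpotent element of $eJe$. That element is a unit of $e\mathcal E^Ge$. Hence $e\in J$, and $eH$ has vertex $R$.

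Apply this to a decomposition of $1$ into orthogonal primitive idempotents. Conjugate idempotents have conjugate images, which gives the last assertion. ∎

## 3. Vertices and sources of Lie modules

**Lemma 3.1.** *As a module for $E=\mathbb F_p^r$, the module $D_r$ is indecomposable with vertex $E$. Each of its endomorphisms is a scalar plus an element of the radical of $\mathrm{End}_{kE}D_r$.*

*Proof.* If $F\le E$ has rank $i$, the $F$-fixed part of the affine poset of $E$ is the affine poset of $E/F$. Its homology is $D_{r-i}$, in degree $r-i-1$. So Lemma 2.2 applies.

For $s\ge1$, the norm element of the translation group annihilates $D_s$. Indeed, an element of $D_s$ is a linear combination of complete affine flags. Flags that differ only in their point are translates of one another. The cycle condition says that the coefficients sum to zero over each such family of flags.

Thus $D_s$ has no free summand for $s\ge1$, whereas $D_0=k$. By Lemma 2.2, $D_r$ has one summand with vertex $E$ and no others. The same lemma gives an algebra map from the local ring $\mathrm{End}_{kE}D_r$ onto $k$, which proves the last assertion. ∎

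Let $\Pi_n$ be the poset of proper nontrivial partitions of $\{1,\dots,n\}$. For $n\ge2$, its reduced homology is concentrated in degree $n-3$, where it is
$$H(n):=\mathrm{Lie}(n)^*\otimes\mathrm{sgn}.$$
This classical identification holds integrally; see [Fr].

We use the following computation of Arone and Brantner [AB, §1, "Fixed Points"], which builds on Arone–Dwyer–Lesh [ADL].

**Fixed point theorem.** *Let $R\le S_n$ be a nontrivial $p$-subgroup. Then $\Pi_n^R$ is contractible unless $R$ is elementary abelian and acts freely. In the latter case, let $R$ have rank $r$ and write $n=mp^r$. Then*
$$N_{S_n}(R)/R=U\rtimes\Gamma,\qquad U=R^m/R,\qquad\Gamma=GL_r(\mathbb F_p)\times S_m.$$
*The reduced homology of $\Pi_n^R$ is concentrated in degree $m+r-3$, where it is*
$$\mathrm{Ind}_\Gamma^{U\rtimes\Gamma}\big(\mathrm{St}_r\boxtimes H(m)\big).$$

Freely acting elementary abelian subgroups of a given rank are conjugate in $S_n$.

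**Proposition 3.2.** *The module $\mathrm{End}_k\mathrm{Lie}(n)$ is a $p$-permutation module. Every indecomposable summand of $\mathrm{Lie}(n)$ has a freely acting elementary abelian vertex. Let $E$ be such a subgroup of rank $r$, and write $n=mp^r$.*

(a) *Exactly $|\mathcal P_m|$ summands have vertex $E$. They represent at least as many isomorphism classes as $\mathcal P_m$ does.*

(b) *Each of these summands has source $D_r$.*

(c) *If $m=1$, the unique such summand is $M_r$.*

*Proof.* We may assume $n\ge2$. Duality and twisting by the sign preserve vertices and projectivity. So the first two assertions follow from Lemma 2.2 and the fixed point theorem. Parts (a)–(c) are trivial for $r=0$, so let $r\ge1$.

(a) For an indecomposable $kS_m$-module $W$, put $\widehat W=\mathrm{Ind}_\Gamma^{U\rtimes\Gamma}(\mathrm{St}_r\boxtimes W)$. Its module of $U$-coinvariants is $\mathrm{St}_r\boxtimes W$, which is indecomposable and determines $W$.

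Taking $U$-coinvariants preserves projectives. It kills no nonzero module, because $U$ is a $p$-group. Hence $\widehat W$ is indecomposable projective if $W$ is projective, and has no nonzero projective summand otherwise. Apply this to the summands of $H(m)$ and use Lemma 2.2.

(b) Let $C$, $C'$ and $C''$ be the augmented chain complexes of, respectively, $\Pi_n$, the affine poset of $E$, and the poset of proper nonempty subsets of $\{1,\dots,n\}$. The last poset is a sphere with homology $\mathrm{sgn}$. So the homology of $K=C^*\otimes C'^*\otimes C''$ is
$$Z=\mathrm{Hom}_k(D_r,\mathrm{Lie}(n)).$$
If $F\le E$ has rank $i$, the homology of $\mathrm{Br}_FK$ lies in degree
$$-(n/p^i+i-3)-(r-i-1)+(n/p^i-2)=2-r.$$
This does not depend on $F$. By Lemma 2.1, $Z$ is a permutation $kE$-module.

Let $W$ be a source of a summand with vertex $E$. Then $W$ is a summand of $\mathrm{Res}_E\mathrm{Lie}(n)$. So $D_r^*\otimes W$ is a summand of $Z$, and is a sum of modules $k[E/F]$.

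Since $p\nmid\dim D_r$, the module $W$ is a summand of $D_r\otimes D_r^*\otimes W$, and hence of some $D_r\otimes k[E/F]$. As $W$ has vertex $E$, we must have $F=E$. Lemma 3.1 gives $W\cong D_r$.

(c) Put $N=AGL_r$. By Lemma 3.1 there is an $N$-equivariant algebra map
$$\mathrm{End}_{kE}(\mathrm{St}_r\otimes D_r)=\mathrm{End}_k\mathrm{St}_r\otimes\mathrm{End}_{kE}D_r\longrightarrow\mathrm{End}_k\mathrm{St}_r$$
with nilpotent kernel. Taking $N$-invariants shows that $\mathrm{St}_r\otimes D_r$ is indecomposable. It is relatively $E$-projective, because $\mathrm{St}_r$ is projective over $N/E$. Its restriction to $E$ is a sum of copies of $D_r$, so its vertex is $E$. This justifies the definition of $M_r$.

The group $N$ acts on $K$, and (3) gives $\mathrm{Br}_EZ\cong\mathrm{St}_r^*\cong\mathrm{St}_r$. By projectivity, the surjection $Z^E\to\mathrm{St}_r$ has an $N/E$-linear section. Its adjoint is an $N$-map
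$$\alpha:\mathrm{St}_r\otimes D_r\longrightarrow\mathrm{Lie}(n).$$

Let $z_j\in Z^E$ be the images under the section of a basis of $\mathrm{St}_r$. The trace identifies $Z^*$ with $\mathrm{Hom}_k(\mathrm{Lie}(n),D_r)$. Since $Z$ is a permutation $kE$-module, the induced pairing of $\mathrm{Br}_EZ^*$ with $\mathrm{Br}_EZ$ is perfect. So there are $E$-maps $w_i:\mathrm{Lie}(n)\to D_r$ with
$$\mathrm{tr}(w_iz_j)=\delta_{ij}\dim D_r.$$
By Lemma 3.1, the matrix $(w_iz_j)$ is the identity modulo the radical, and is therefore invertible.

Thus $\alpha$ is split injective over $E$. Its source is relatively $E$-projective, hence relatively $E$-injective, so $\alpha$ splits over $N$.

The Burry–Carlson–Puig theorem [Be, §3.12] says the following. If the restriction of an indecomposable $kG$-module to $N_G(E)$ has an indecomposable summand with vertex $E$, then the module has vertex $E$ and is the Green correspondent of that summand. Hence $M_r$ is a summand of $\mathrm{Lie}(p^r)$. By (a) it is the only one with vertex $E$. ∎

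## 4. Coalgebra retracts

Splitting $T$ by iterated James–Hopf maps is the method of Selick and Wu [SW]. We develop the form of it that the count requires.

### 4.1 Symmetric sequences

A symmetric sequence $W=(W_n)$ consists of finite-dimensional $kS_n$-modules. Equivalently, it is a functor $I\mapsto W_I$ on finite sets and bijections. The tensor product is
$$(W\otimes W')_I=\bigoplus_{I=J\sqcup K}W_J\otimes W'_K.$$
Evaluation $W\mapsto\bigoplus_nW_n(V)$ is symmetric monoidal and right exact.

Let $T_I$ have as basis the words using each element of $I$ exactly once. This defines a cocommutative Hopf algebra $T$, with concatenation as product and
$$\Delta w=\sum_{I=J\sqcup K}w|_J\otimes w|_K.$$
Its primitives are $\mathrm{Pr}_nT=\mathrm{Lie}(n)$.

On ungraded vector spaces, natural maps $V^{\otimes n}\to V^{\otimes n'}$ vanish for $n\ne n'$ and form $kS_n$ for $n=n'$ (see [Wu, §2]). So natural coalgebra endomorphisms of $T(V)$ are the same as coalgebra endomorphisms of $T$. They extend to graded $V$ by evaluation.

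A *retract* is the image $A\subseteq T$ of an idempotent coalgebra endomorphism. A retract $A\ne k$ is *indecomposable* if its only idempotent endomorphisms are the identity and the projection onto $k$. Its *bottom* is the first nonzero $A_m$ with $m>0$. The bottom is projective and consists of primitives.

We need five elementary facts.

**(F1)** A map of connected coalgebras that is injective on primitives is injective. Two coalgebra maps that agree below degree $n$ differ in degree $n$ by a map into the primitives. Both statements follow by applying the reduced coproduct, using induction on degree for the first.

**(F2)** A retract has a filtration with $\mathrm{gr}\,A\cong\mathrm{Sym}(\mathrm{Pr}\,A)$.

To see this, let $\bar\Delta_s$ be the iterated reduced coproduct with $s$ output factors. For any connected cocommutative coalgebra it induces a natural injection
$$\ker\bar\Delta_{s+1}/\ker\bar\Delta_s\longrightarrow\big((\mathrm{Pr}\,A)^{\otimes s}\big)^{S_s}.\tag{4}$$
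In symmetric sequences, $S_s$ freely permutes the summands of this tensor power. So the norm identifies the target with $\mathrm{Sym}^s(\mathrm{Pr}\,A)$. For $A=T$, the map (4) is onto, since it sends a product of $s$ primitives to the norm of their tensor product. Surjectivity passes to retracts.

In particular,
$$\sum_n\dim A_n\,\frac{z^n}{n!}=\exp\Big(\sum_n\dim\mathrm{Pr}_nA\,\frac{z^n}{n!}\Big).\tag{5}$$
By (F1) and (5), a coalgebra map from a retract to a tensor product of retracts is an isomorphism if it is bijective on primitives.

**(F3)** For a coalgebra endomorphism $f$ of a retract, the powers $f^{N!}$ stabilize in each degree, because $k$ is finite. The limit $f^\omega$ is an idempotent coalgebra map. So an endomorphism of an indecomposable retract that is non-nilpotent in some positive degree is an automorphism.

**(F4)** For an idempotent endomorphism $e$ of a retract $A$, there is an idempotent $e'$ inducing $1-e$ on primitives. Hence $(e\otimes e')\Delta:A\to eA\otimes e'A$ is an isomorphism.

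Indeed, let $\iota:A\to T$ and $\pi:T\to A$ be the inclusion and a retraction. Let $\chi$ be the antipode and $*$ the convolution product. Take $e'=(\pi\circ(\iota*\chi\iota e))^\omega$.

**(F5)** For a retract $A$, we have $\mathrm{Pr}(A(V))\cong\bigoplus_n(\mathrm{Pr}_nA)[V]$. The source and target of the reduced coproduct are projective in each degree. They can therefore be evaluated using invariants, and taking invariants is left exact.

### 4.2 Indecomposable retracts

**Lemma 4.1.** *Every retract $C$ contains indecomposable retracts $A^i$, finitely many with each bottom degree, with retractions $T\to A^i$ that induce an isomorphism $C\cong\bigotimes_iA^i$.*

*Proof.* Suppose $C\ne k$, and let $C_m$ be its bottom. The coalgebra endomorphisms of $C$ form a closed subset of the compact space $\prod_n\mathrm{End}(C_n)$. Consider the closed set of idempotents that are nonzero on $C_m$. Order it by $e'\le e$ if $ee'=e'e=e'$. By compactness every chain has a lower bound, so there is a minimal element $e$.

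The retract $A^1=eC$ is indecomposable. For an idempotent $f$ of $A^1$, either $f$ or its complement from (F4) is nonzero in degree $m$, and is then the identity by minimality. In the second case $f$ kills all primitives, so its image is $k$.

By (F4), $C\cong A^1\otimes C^1$ for a retract $C^1\subseteq C$. Repeat with $C^1$. Each step lowers the dimension in the current bottom degree. So the process terminates or the bottom degrees tend to infinity, and $\mathrm{Pr}\,C=\bigoplus_i\mathrm{Pr}\,A^i$.

The retractions $T\to C\to C^1\to\dots\to C^{i-1}\to A^i$ induce the projections of this direct sum. Now apply (F2). ∎

**Lemma 4.2.** *Let $A$ be an indecomposable retract with bottom $P=A_m$.*

(a) *The module $P$ is indecomposable, and $\mathrm{Pr}_nA$ has no nonzero projective summand for $n>m$.*

(b) *There are coalgebra maps $A\xrightarrow{u}T(P)\xrightarrow{v}A$ with $vu=1$, both the identity in degree $m$. Here $T(P)$ is the tensor algebra in symmetric sequences, with $P$ primitive.*

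(c) *The $kS_m$-module $P$ determines $A$ up to isomorphism.*

(d) *We have $\mathrm{Pr}_{mp^r}A\ne0$ for every $r\ge0$.*

*Proof.* Let $P'$ be a nonzero projective summand of $\mathrm{Pr}_nA$. It is also injective, so there is a module retraction $\phi:T_n\to P'$. Define the James–Hopf map $h:T\to T(P')$ by
$$h(w)=\sum\phi(w|_{B_1})\cdots\phi(w|_{B_s}).$$
The sum runs over partitions of the letters of $w$ into blocks of size $n$. The blocks are listed in order of first occurrence in $w$.

This is a coalgebra map. The $(J,K)$-components of $\Delta h(w)$ and of $(h\otimes h)\Delta w$ are the same sum, taken over partitions in which every block lies in $J$ or in $K$.

The inclusion $P'\subseteq\mathrm{Pr}\,T$ extends to a Hopf algebra map $T(P')\to T$. The composite
$$A\to T\xrightarrow{h}T(P')\to T\to A$$
is the identity on $P'$, so it is an automorphism by (F3). But it vanishes in positive degrees below $n$, and has image $P'$ in degree $n$. Hence $n=m$ and $P'=P$. This proves (a). Composing with the inverse automorphism gives (b).

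If $A$ and $A'$ have isomorphic bottoms, then (b) gives maps between them in both directions that are bijective in degree $m$. Both composites are automorphisms by (F3). This proves (c).

For (d), let $\sigma:T(P)\to\mathrm{Sym}(P)$ be the quotient map. In symmetric sequences, $\bar\Delta_s$ is injective on $\mathrm{Sym}^s(P)$, so $\mathrm{Pr}\,\mathrm{Sym}(P)=P$. The maps $\sigma uv$ and $\sigma$ agree through degree $m$. By (F1) they are equal.

Choose an ungraded $V$ and a nonzero $x\in P(V)$. The element $x^{p^r}\in T(P(V))$ is primitive, and its image under $\sigma$ in the polynomial algebra $\mathrm{Sym}(P(V))$ is nonzero. Hence $v(x^{p^r})$ is a nonzero primitive of $A(V)$ of length $mp^r$. Now (F5) gives (d). ∎

## 5. Proofs of the structure theorems

**Proof of Theorem B.** Apply Lemma 4.1 to $T$. This gives
$$\mathrm{Lie}(n)=\bigoplus_i\mathrm{Pr}_nA^i.\tag{6}$$
By Lemma 4.2(a) and the Krull–Schmidt theorem, the bottoms in degree $m$ form the list $\mathcal P_m$. Write $A^P$ for the factor with bottom $P$, and define
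$$M_r(P)=\mathrm{Pr}_{mp^r}A^P.$$
By Lemma 4.2(c), this module depends only on $r$ and the isomorphism class of $P$.

By Lemma 4.2(d), the modules $M_r(P)$ with $mp^r=n$ supply $\sum_{n=mp^r}|\mathcal P_m|$ nonzero terms of (6). By Proposition 3.2, this is the total number of indecomposable summands of $\mathrm{Lie}(n)$. So every $M_r(P)$ is indecomposable, and all other terms of (6) vanish:
$$\mathrm{Pr}\,A^P=\bigoplus_{r\ge0}M_r(P).\tag{7}$$

To find the vertices, put $q=p^r$. By Lemma 4.2(b), $M_r(P)$ is a summand of
$$\mathrm{Pr}_{mq}T(P)=\mathrm{Ind}_{S_m\wr S_q}^{S_{mq}}\big(P^{\otimes q}\otimes\mathrm{Lie}(q)\big).$$
The module $P^{\otimes q}$ is a summand of $(kS_m)^{\otimes q}=\mathrm{Ind}_{S_q}^{S_m\wr S_q}k$. Thus $M_r(P)$ is projective relative to a copy of $S_q$ whose orbits have size $q$. Its vertex is elementary abelian and acts freely, so it has rank at most $r$.

By Proposition 3.2(a), the vertex ranks of all the summands of $\mathrm{Lie}(n)$ add up to $\sum_{n=mp^r}r|\mathcal P_m|$. So each of these upper bounds is attained. Proposition 3.2 now gives the sources, the isomorphism $M_r(k)\cong M_r$, and the assertion about $\mathrm{End}_k\mathrm{Lie}(n)$.

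Finally, $P\mapsto M_r(P)$ maps the isomorphism classes in $\mathcal P_m$ onto those of summands with vertex of rank $r$. There are at least as many of the latter, by Proposition 3.2(a). So this map is bijective. ∎

**Proof of Theorem A(1), (2) and (4).** By Lemma 4.1 and minimality, $A^{\min}$ is indecomposable with bottom $T_1=k$. Hence (7) gives $\mathrm{Pr}\,A^{\min}\cong\bigoplus_rM_r$, and (F5) proves part (1).

The module displayed in part (2) is the degree $n$ part of $\mathrm{Sym}(\bigoplus_rM_r)$. By (F2) it has the same composition factors as $A_n^{\min}$. Projective modules over a finite group algebra are determined by their composition factors, since the Cartan matrix is nonsingular.

In the completed Grothendieck ring of symmetric sequences, the decomposition (1) gives $1-[Q]=[A^{\min}]\,(1-[T_1])$. Comparing degree $n$ terms, and using projectivity again, we get
$$Q_n\oplus A_n^{\min}\cong\mathrm{Ind}_{S_{n-1}}^{S_n}A_{n-1}^{\min}.\tag{8}$$
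This proves part (2).

For part (4), apply Lemma 4.1 to $B^{\max}$. By Lemma 4.2(a) and (c), its factors are the $A^P$ with $P\in\mathcal P_m$ and $m\ge2$. By (F4), each retraction $T\to A^P$ is a projection in a two-factor decomposition of $T$. So [STW] realizes it by a natural map $\Omega Y\to\bar A^P(Y)$. Consider the composite
$$\Omega\bigvee_n\bar Q_n(Y)\simeq\bar B^{\max}(Y)\longrightarrow\Omega Y\longrightarrow\prod_{m\ge2}\prod_{P\in\mathcal P_m}\bar A^P(Y).$$

The diagonal of $\Omega Y$ induces the coproduct of $T(V)$ on $E^0H_*$. So the map from $\bar B^{\max}(Y)$ induces on $E^0H_*$ the isomorphism of Lemma 4.1. In each homological degree the filtration is finite, and only finitely many factors contribute.

The composite is therefore a mod $p$ homology isomorphism between connected $p$-local H-spaces of finite type, and hence a weak equivalence. The primitives are given by (7) and (F5). ∎

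## 6. Growth

By (8), the primitives of $A^{\min}$ in length $p^r$ are controlled by its component in length $p^r-1$. Writing $p^r-1$ as a sum of powers of $p$ requires many terms. The next lemma turns this observation into exponential decay.

**Lemma 6.1.** *Let $h(z)$ be a power series with nonnegative coefficients and radius of convergence greater than $1$. Let $y_r\in[0,1)$ for $r\ge1$, with $y_r\to0$, and put*
$$\sum_nb_nz^n=h(z)\prod_{r\ge1}(1-y_rz^{p^r})^{-1}.$$
*Suppose that $y_r\le b_{p^r-1}$ for all $r\ge1$. Then there is $c<1$ such that $y_r\le c^{p^r}$ for all $r\ge1$ and $b_n=O(c^n)$.*

*Proof.* For $r,j\ge1$, let $u_r(j)$ be the coefficient of $z^{p^rj-1}$ in $h(z)\prod_{1\le i<r}(1-y_iz^{p^i})^{-1}$. Then
$$y_r\le b_{p^r-1}=u_r(1),\qquad u_{r+1}(j)=\sum_{i=1}^{pj}u_r(i)\,y_r^{pj-i}.\tag{9}$$
Put $N_r(\theta)=\sup_ju_r(j)\theta^{-j}$. If $y_r<\theta<1$, summing a geometric series in (9) gives
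$$N_{r+1}(\theta^p)\le\frac{N_r(\theta)}{1-y_r/\theta},\qquad N_{r+1}(\theta)\le\frac{\theta\,N_r(\theta)}{1-y_r/\theta}.\tag{10}$$

Call $\theta\in(0,1)$ *good* if $N_r(\theta)$ is finite for all large $r$. If $\theta$ is close to $1$, then $\theta>\sup_ry_r$ and $N_1(\theta)<\infty$. So $\theta$ is good by the second inequality in (10). If $\theta$ is good, then so is $\theta^p$, by the first inequality and $y_r\to0$.

Hence some $\theta\le1/3$ is good. For this $\theta$, the second inequality shows that $N_r(\theta)\to0$. So there is an $s$ with $u_s(j)\le3^{-j}$ for all $j$.

Now suppose that $u_r(j)\le K^j$ for all $j$. Then $y_r\le K$, and (9) gives
$$u_{r+1}(j)\le pj\,K^{pj}\le(pK^p)^j.$$
Put $\kappa=p^{1/(p-1)}\le2$. Since $\kappa\cdot pK^p=(\kappa K)^p$, induction gives
$$y_r\le(2/3)^{p^{r-s}}\qquad(r\ge s).$$
The finitely many earlier $y_r$ are less than $1$. So there is $c<1$ with $y_r\le c^{p^r}$ for all $r$.

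The infinite product now converges for $|z|<1/c$. Hence $\sum b_nz^n$ has radius of convergence greater than $1$. Enlarging $c$ if necessary finishes the proof. ∎

**Proposition 6.2.** *There is $c<1$ such that $x_r:=\dim M_r/(p^r)!\le c^{p^r}$ for all $r\ge1$.*

*Proof.* Put $a_n=\dim A_n^{\min}/n!$. By (5),
$$\sum_na_nz^n=e^z\prod_{r\ge1}\exp(x_rz^{p^r}).$$
So $a_n\le b_n$, where $b_n$ is formed as in Lemma 6.1 from $h=e^z$ and $y_r=x_r$.

Since $M_r\subseteq\mathrm{Lie}(p^r)$, we have $x_r\le p^{-r}$. By (8), $x_r\le a_{p^r}\le a_{p^r-1}\le b_{p^r-1}$. Lemma 6.1 applies. ∎

Now let $V$ be positively graded, of finite dimension $d\ge2$, with Poincaré polynomial $v(t)$. Let $\rho\in(0,1)$ satisfy $v(\rho)=1$. Define the *weight* of a graded vector space by
$$\mathrm{wt}\,W=\sum_i\rho^i\dim W_i.$$
Weight is multiplicative under tensor products, and $\mathrm{wt}\,V=1$.

**Proposition 6.3.** *There is $c<1$, depending on $p$ and $V$, such that $\mathrm{wt}\,A_n^{\min}(V)=O(c^n)$.*

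*Proof.* Put
$$a_n=\mathrm{wt}\,A_n^{\min}(V),\qquad y_r=\mathrm{wt}\,M_r[V],\qquad h(z)=\sum_n\mathrm{wt}\big((V^{\otimes n})^{S_n}\big)z^n.$$
The $n$th coefficient of $h$ is at most $(n+1)^d\rho^n$. So $h$ has radius of convergence greater than $1$.

Apply the injection (4) to the graded coalgebra $A^{\min}(V)$, whose primitives are $\bigoplus_rM_r[V]$. It embeds the associated graded object in
$$\bigotimes_{r\ge0}\ \bigoplus_{s\ge0}\big(M_r[V]^{\otimes s}\big)^{S_s}.$$
Hence $a_n\le b_n$, in the notation of Lemma 6.1. By (8), $y_r\le a_{p^r}\le a_{p^r-1}\le b_{p^r-1}$.

It remains to check that $y_r<1$ for $r\ge1$, and that $y_r\to0$. Order a homogeneous basis of $V$. The standard graded bracketing $\beta_\ell$ of a Lyndon word $\ell$ is primitive, and equals $\ell$ plus a combination of larger words. Consequently the weakly decreasing products of the $\beta_\ell$ form a basis of $T(V)$. This is the usual triangularity argument [Re, Chapter 5], which is unaffected by signs.

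Multiplication therefore gives a coalgebra isomorphism $\bigotimes_\ell T(k\beta_\ell)\cong T(V)$. So all primitives lie in the span of the pure powers $\beta_\ell^j$. Those of length $n$ correspond to the rotation classes of words of length $n$.

For $n=p^r\ge2$, it follows that $y_r$ is at most the total weight of a set of representatives of these classes. This is less than $1$, since some class contains more than one word. By Burnside's lemma and the inequality $v(\rho^e)\le\rho^{e-1}$,
$$y_r\le\frac1n\sum_{e\mid n}\varphi(e)\,v(\rho^e)^{n/e}\le\frac1n+\rho^{n/2}.$$
Thus $y_r\to0$, and Lemma 6.1 applies. ∎

**Proof of Theorem A(3).** The Poincaré series $1/(1-v(t))$ of $\Omega Y$ has radius of convergence $\rho$. Let $\delta$ be the top degree of $V$. For $\lambda>1$, the Poincaré series of $\bar A^{\min}(Y)$ at $t=\lambda\rho$ is at most
$$\sum_n\lambda^{\delta n}\,\mathrm{wt}\,A_n^{\min}(V).$$
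By Proposition 6.3, this is finite for $\lambda$ close to $1$. By (8), $\mathrm{wt}\,Q_n(V)\le\mathrm{wt}\,A_{n-1}^{\min}(V)$. So the same argument applies to $\bigvee_n\bar Q_n(Y)$. ∎

**Proof of Theorem C.** In the second statement, take the summand $\mathrm{Lie}^{\max}(n)(V)$ of $V^{\otimes n}$. It lies in $L^n(V)$. The dimensions involved are unchanged by field extension, so we may work over $k$. We place $V$ in degree $2$.

We treat both statements together. For a projective $kS_n$-module $W$, put $\nu(W)=\dim W/n!$ in the first case and $\nu(W)=\dim W(V)/d^n$ in the second. In both cases $\nu$ is multiplicative for the tensor product of symmetric sequences, and
$$\sum_{P\in\mathcal P_m}\nu(P)\le1/m.\tag{11}$$

We claim that there is $\gamma<1$ with $\nu(P)\le\gamma^m$ for all $m\ge2$ and $P\in\mathcal P_m$.

Let $\ell=2$ if $p$ is odd, and $\ell=3$ if $p=2$. Let $H\le S_m$ be generated by $t=\lfloor m/\ell\rfloor$ disjoint $\ell$-cycles. The algebra $kH$ is semisimple, and its simple modules have dimension at most $2$. The indecomposable projective $P$ is a summand of $\mathrm{Ind}_H^{S_m}U$ for one such simple module $U$.

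In the first case this gives $\nu(P)\le2\ell^{-t}$. In the second case, extend scalars to $\bar k$. Then $(U\otimes V^{\otimes m})_H$ is a sum of at most two simultaneous eigenspaces for $H$. Each eigenspace of the cyclic shift on $V^{\otimes\ell}$ has dimension at most $\frac34d^\ell$.

So in both cases $\nu(P)\le2(3/4)^{\lfloor m/3\rfloor}$. Together with (11) for small $m$, this proves the claim.

Let $\epsilon_n$ be the codimension of the chosen summand in $\mathrm{Lie}(n)$ or $L^n(V)$, divided by $n!$ or $d^n$ respectively. Since $L^n(V)$ consists of primitives, (6), (7) and (F5) bound $\epsilon_n$ by the sum of $\nu(A^P_n)$ over all $P\in\mathcal P_m$ with $n=mq$, $q=p^r$ and $r\ge1$.

In the first case we may use $x_r$ itself for the term with $m=1$. So that term, when present, is exponentially small by Proposition 6.2 or 6.3.

For $m\ge2$, Lemma 4.2(b) and (11) give
$$\sum_{P\in\mathcal P_m}\nu(A_n^P)\le\sum_{P\in\mathcal P_m}\nu(P)^q\le\gamma^{m(q-1)}\le\gamma^{n/2}.$$
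There are at most $\log_2n$ values of $q$, so $\epsilon_n$ decays exponentially.

Finally, $\dim\mathrm{Lie}(n)=n!/n$, and $\dim L^n(V)\sim d^n/n$ by Witt's formula. The relative codimension is therefore $O(n\epsilon_n)$, which is $O(c^n)$ for some $c<1$. ∎
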